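\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Invariance principle for additive functionals: a short proof]
{A short proof of the invariance principle for additive functionals of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kartashov and Kulik proved that additive functionals of Markov chains converge
in distribution to a $W$-functional of the limit process when their
characteristics converge uniformly and the chains provide a Markov
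approximation of that process. We derive their theorem from one elementary
martingale estimate, applied once to the chain and once to the limit. The proof
needs no tightness argument and no Markov property of the coupling. It also
works when only the finite-dimensional distributions of the chains are known to
converge.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that Markov chains $X_n$ approximate a Markov process $X$, and that
each chain carries a non-negative additive functional $\phi_n$. One would like
to read off the limit law of $\phi_n$ from its conditional means, which are
called its characteristic. For $W$-functionals of one fixed process this is
possible by a theorem of E.B.~Dynkin (\cite{dynkin}, Theorem 6.4).
Yu.N.~Kartashov and A.M.~Kulik (\cite{KK}, Theorem 1; see also \cite{KK09})
extended it to varying processes. They assume \emph{Markov approximation}:
$X_n$ and $X$ can be realized close to each other, in such a way that the pair
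is Markov along a fine grid.

The proof in \cite{KK} expands the square of the difference of the two
functionals on the common probability space. The cross terms are estimated by
means of the Markov property of the pair, and this gives convergence of
finite-dimensional distributions. Tightness is then proved separately.

In the present paper the two functionals are never compared directly. Each is
compared, on its own probability space and in the uniform norm, with the sum
\[
 f^h(Y(0))+f^h(Y(h))+f^h(Y(2h))+\dots,
\]
where $f^h$ is the characteristic of the limit functional over a time $h$, and
$Y$ is the underlying process. At the multiples of $h$ the error is essentially
a martingale, with variance of order at most $\sup_x f^h(x)$. On a bounded time
interval the sum is a continuous function of finitely many values of $Y$, so
passing to the limit in it is immediate. We obtain the theorem of \cite{KK} in
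full, using no tool beyond Fatou's lemma and Doob's $L_2$-inequality.

The ingredients are classical. Approximating an increasing process by sums of
its conditional increments comes from the theory of the Doob--Meyer
decomposition (Meyer's approximate Laplacians \cite{meyer}; see also
\cite{rao}, and \cite{memin} for the stability of compensators). The second
moment bound (\ref{second}) is the computation behind Lemma 6.4 of
\cite{dynkin}, and a discrete form of it appears in \cite{KK}. R.~Noda
\cite{noda} proves convergence of continuous additive functionals of varying
processes by a scheme of the same general shape as ours. He smooths the
functionals with heat kernels and bounds the error by potentials, under duality
and absolute continuity assumptions that are absent here.

The theorem of \cite{KK} was applied to multidimensional diffusions in
\cite{kulik_diff} and localized in \cite{KKloc}. The closest later work appears
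to be that of Kartashov \cite{kart}, which obtains convergence of functionals
from convergence of characteristics under general assumptions on the
convergence of the processes. Only the abstracts of \cite{KK09} and \cite{kart}
were available to us, so our comparison of proofs refers to the text of
\cite{KK}, and we claim no priority for weakening the hypothesis of Markov
approximation. What we offer is the short proof.

Chapter 2 fixes the setting. Chapter 3 contains the main theorem and its
complete proof. Chapter 4, which that proof does not use, records what the same
argument gives when no coupling is assumed.

\section{Markov approximation}

All processes are indexed by $\RR^+$ and take values in a locally compact
metric space $(\Xf,\rho)$. The process $X$ is a homogeneous Markov process with
respect to its completed canonical filtration $\{\Fc_t\}$. The process $X_n$
has the Markov property at the times $i/n$, $i\in\ZZ_+$, with respect to its
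canonical filtration $\{\Fc^n_t\}$. We put
\[
 \bar X_n(t)=X_n(\lfloor nt\rfloor/n),\qquad \|g\|=\sup_{x\in\Xf}|g(x)|,
 \qquad \TT=\{(s,t):0\le s\le t\}.
\]
The following notion is due to Kulik \cite{kulik}.

\begin{dfn}\label{d1}
The sequence $\{X_n\}$ \emph{provides Markov approximation} for $X$ if, given
$\gamma>0$ and $T<\infty$, one can find $K\in\NN$ and pairs of processes
$(\hat X_n,\hat X^n)$ with these properties:

(i) $\hat X_n$ has the law of $X_n$, and $\hat X^n$ has the law of $X$;

(ii) the pair and each of its components are Markov at the times $iK/n$, with
respect to the filtration generated by the pair;

(iii) $\displaystyle\limsup_{n\to\infty}
P\Big(\max_{i\le Tn/K}\rho\big(\hat X_n(iK/n),\hat X^n(iK/n)\big)>\gamma\Big)<\gamma$.
\end{dfn}

\begin{rem}
Property (ii) will not be used.
\end{rem}

Let $\phi=\{\phi^{s,t},(s,t)\in\TT\}$ be a $W$-functional of $X$ (\cite{dynkin},
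Chapter 6), and let $f^t(x)=E[\phi^{0,t}\,|\,X(0)=x]$ be its characteristic. In
the notation of \cite{KK}, $f^{s,t}=f^{t-s}$. We need only the following facts,
which come from the definition and the Markov property. The process
$u(t)=\phi^{0,t}$ is adapted, continuous and non-decreasing, $u(0)=0$, and
$\phi^{s,t}=u(t)-u(s)$. The function $w(t)=\|f^t\|$ is finite and
non-decreasing. Finally,
\begin{equation}\label{char}
 E[u(t)-u(s)\,|\,\Fc_s]=f^{t-s}(X(s))\quad\text{a.s.},\qquad s\le t.
\end{equation}

\section{Main theorem}

Fix $L\in\NN$ and measurable functions $F_n:\Xf^L\to\RR^+$. The functionals of
the chains and their characteristics are
\begin{gather*}
 \phi_n^{s,t}=\sum_{k:\,s\le k/n<t}
 F_n\Big(X_n\big(\tfrac kn\big),\dots,X_n\big(\tfrac{k+L-1}n\big)\Big),\\
 f_n^{s,t}(x)=E[\phi_n^{s,t}\,|\,X_n(s)=x],\qquad s\in\tfrac1n\ZZ_+,\ t>s.
\end{gather*}
Let $u_n$ be the broken line with vertices $(k/n,\phi_n^{0,k/n})$, $k\in\ZZ_+$,
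extended by zero to negative times, and put\footnote{This is the broken line of
\cite{KK}. In the formula printed there, the term $(ns-j+1)\phi_n^{(j-1)/n,\,j/n}$
must carry a minus sign for $\psi_n$ to be continuous.}
$\psi_n^{s,t}=u_n(t)-u_n(s)$. The space $C(\TT,\RR^+)$ carries the topology of
uniform convergence on compact sets.

\begin{thm}[Kartashov and Kulik]\label{t1}
Let $\{X_n\}$ provide Markov approximation for $X$, and let $\phi$ be a
$W$-functional of $X$ with characteristic $f$. Suppose that, for every
$T<\infty$,
\begin{enumerate}
\item $\delta_n:=\sup F_n\to0$ as $n\to\infty$;
\item $\sup\{\|f_n^{s,t}-f^{t-s}\|:\ s\in\frac1n\ZZ_+,\ s<t<T\}\to0$ as
$n\to\infty$;
\item $\sup\{|f^t(x)-f^t(y)|:\ t<T,\ \rho(x,y)\le\gamma\}\to0$ as $\gamma\to0$.
\end{enumerate}
Then $\psi_n\Rightarrow\phi$ in $C(\TT,\RR^+)$.
\end{thm}

\noindent{\it Proof of the theorem.}
The map sending $v\in C(\RR^+)$ to $(s,t)\mapsto v(t)-v(s)$ is continuous. So it
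suffices to fix $T>0$ and prove that $u_n\Rightarrow u$ in $C[0,T]$, whose norm
we denote by $|\cdot|_T$. Put $W=w(T+1)+1$ and
\[
 \eps_n=2(L+1)\delta_n+
 \sup\big\{\|f_n^{s,t}-f^{t-s}\|:\ s\in\tfrac1n\ZZ_+,\ s<t\le T+1\big\}.
\]
By conditions 1 and 2, $\eps_n\to0$; we consider only $n$ with $\eps_n\le1$.
Since $\phi_n^{0,1/n}$ consists of one summand, $w(1/n)\le\eps_n$. As $w$ is
monotone,
\begin{equation}\label{small}
 w(h)\to0,\qquad h\to0.
\end{equation}

For $h\in(0,1]$ and a process $Y$, let $R_h(Y)$ be the broken line that starts
at $0$ and grows by $f^h(Y(jh))$ on $[jh,(j+1)h]$, $j\in\ZZ_+$. On $[0,T]$ it
depends only on the values $Y(jh)$ with $jh<T$. Their number is
$N=\lceil T/h\rceil$, and $Nh\le T+1$.

\begin{lem}\label{l1}
Let $A$ be a continuous non-decreasing process with $A(0)=0$, adapted to a
filtration $\{\Gc_t\}$. Suppose that, for some process $Y$ and some
$\eps\in[0,1]$,
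\begin{equation}\label{hyp}
 \big|E[A(t)-A(s)\,|\,\Gc_s]-f^{t-s}(Y(s))\big|\le\eps\quad\text{a.s.},
 \qquad 0\le s<t\le T+1.
\end{equation}
Then, for every $h\in(0,1]$,
\[
 E|A-R_h(Y)|_T\le4\sqrt{W(w(h)+\eps)}+(T+1)\eps/h.
\]
\end{lem}

\begin{proof}
Put $c=w(h)+\eps\le W$. For $0\le j<N$ let
\[
 \Delta_j=A((j+1)h)-A(jh),\qquad a_j=E[\Delta_j\,|\,\Gc_{jh}]\in[0,c].
\]
Cut $[jh,(j+1)h]$ into $m$ equal parts, and let $\xi_1,\dots,\xi_m$ be the
increments of $A$ on them. Given the past at the right end of the $i$-th part,
$\xi_i$ is known, and $\xi_{i+1}+\dots+\xi_m$ has mean at most $c$ by
(\ref{hyp}). Therefore
\[
 E\Big[\Delta_j^2-\sum_i\xi_i^2\Big]
 =2\sum_iE\big[\xi_i(\xi_{i+1}+\dots+\xi_m)\big]\le2c\,E\Delta_j.
\]
By continuity, $\sum_i\xi_i^2\le\Delta_j\max_i\xi_i\to0$ as $m\to\infty$, and
Fatou's lemma gives
\begin{equation}\label{second}
 E\Delta_j^2\le2c\,E\Delta_j.
\end{equation}
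Doob's inequality for the martingale $M_k=\sum_{j<k}(\Delta_j-a_j)$ now yields
\[
 E\max_{k\le N}M_k^2\le4EM_N^2\le4\sum_{j<N}E\Delta_j^2\le8c\,EA(Nh)\le8cW.
\]
Let $B$ be the broken line that starts at $0$ and grows by $a_j$ on
$[jh,(j+1)h]$. Then $|B-R_h(Y)|_T\le N\eps$ by (\ref{hyp}), and
$A(kh)-B(kh)=M_k$. Both $A$ and $B$ are non-decreasing, so
\[
 M_k-a_k\le A(t)-B(t)\le M_{k+1}+a_k,\qquad t\in[kh,(k+1)h].
\]
Hence $E|A-B|_T\le\sqrt{8cW}+c\le4\sqrt{cW}$.
\end{proof}

We apply the lemma twice. By (\ref{char}), it applies to $A=u$ and $Y=X$ with
$\eps=0$:
\begin{equation}\label{lim}
 E|u-R_h(X)|_T\le4\sqrt{Ww(h)}.
\end{equation}
For the chain take
\[
 A(t)=u_n(t-L/n),\qquad \Gc_t=\Fc^n_{\lfloor nt\rfloor/n},\qquad Y=\bar X_n.
\]
The delay makes $A$ adapted: $A(t)$ involves only summands with $k<nt-L$, and
hence only values $X_n(i/n)$ with $i<nt$. Given $s<t\le T+1$, put
$s'=\lfloor ns\rfloor/n$ and $t'=s'+t-s$. Then
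\[
 \phi_n^{s',t'}=u_n(\lceil nt'\rceil/n)-u_n(s'),\qquad
 E[\phi_n^{s',t'}\,|\,\Gc_s]=f_n^{s',t'}(Y(s)).
\]
The two arguments of $u_n$ here lie within $1/n$ of $t$ and $s$, respectively,
and $u_n$ is Lipschitz with constant $n\delta_n$. Thus $\phi_n^{s',t'}$ differs
from $A(t)-A(s)$ by at most $2(L+1)\delta_n$, and (\ref{hyp}) holds with
$\eps=\eps_n$. Since also $|u_n-A|_T\le L\delta_n\le\eps_n/h$, the lemma gives
\begin{equation}\label{chain}
 E|u_n-R_h(\bar X_n)|_T\le4\sqrt{W(w(h)+\eps_n)}+(T+2)\eps_n/h.
\end{equation}

Let $g$ be a $1$-Lipschitz function on $C[0,T]$ with $|g|\le1$. By (\ref{lim})
and (\ref{chain}), for every $h\in(0,1]$,
\begin{equation}\label{key}
\begin{split}
 |Eg(u_n)-Eg(u)|\le{}&\big|Eg(R_h(\bar X_n))-Eg(R_h(X))\big|\\
 &+8\sqrt{W(w(h)+\eps_n)}+(T+2)\eps_n/h.
\end{split}
\end{equation}

Now fix $h\le1/2$ and $\gamma>0$, and take $K$ and $(\hat X_n,\hat X^n)$ from
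Definition \ref{d1}. For large $n$ there is a multiple $h_n$ of $K/n$ in
$[h,2h]$. The times $jh_n<T$ are among those in (iii),\footnote{If (iii) is read
with $i\ge1$ only, the term $j=0$ adds at most $w(2h)$ to the next two
estimates, which does not affect the conclusion.} and $\bar X_n=X_n$ at these
times. So for large $n$, outside an event of probability less than $\gamma$,
\[
 |R_{h_n}(\hat X_n)-R_{h_n}(\hat X^n)|_T\le\frac{T+1}h\,G(\gamma),
 \qquad G(\gamma):=\sup_{t\le1,\ \rho(x,y)\le\gamma}|f^t(x)-f^t(y)|.
\]
Using (i), and (\ref{key}) with the step $h_n$, we get
\[
 \limsup_{n\to\infty}|Eg(u_n)-Eg(u)|
 \le\frac{T+1}h\,G(\gamma)+2\gamma+8\sqrt{Ww(2h)}.
\]
Let first $\gamma\to0$, using condition 3, and then $h\to0$, using
(\ref{small}). We obtain $Eg(u_n)\to Eg(u)$ for every such $g$, that is,
$u_n\Rightarrow u$ in $C[0,T]$. \qed

\section{Invariance principle without Markov approximation}

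Estimates (\ref{small}) and (\ref{lim})--(\ref{key}) rest on conditions 1 and 2
alone. The coupling served only to control the first term on the right of
(\ref{key}), and ordinary weak convergence does this as well. Part (b) below
contains the joint convergence noted in \cite{KK} after Theorem 1.

\begin{thm}\label{t2}
Let $\Xf$ be separable, let conditions 1 and 2 of Theorem \ref{t1} hold, and let
each function $f^t$ be continuous.

{\rm(a)} If the finite-dimensional distributions of $\bar X_n$ converge weakly
to those of $X$, then $\psi_n\Rightarrow\phi$ in $C(\TT,\RR^+)$.

{\rm(b)} If $X_n\Rightarrow X$ in $S$, where $S$ is $C(\RR^+,\Xf)$ or the
Skorokhod space $\mathbb D(\RR^+,\Xf)$, then
$(X_n,\psi_n)\Rightarrow(X,\phi)$ in $S\times C(\TT,\RR^+)$.
\end{thm}

\begin{proof}
(a) For fixed $h$, $R_h(Y)\in C[0,T]$ is a continuous function of finitely many
values of $Y$. Hence the first term on the right of (\ref{key}) tends to zero.
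Let $n\to\infty$ and then $h\to0$.

(b) Estimates (\ref{lim}) and (\ref{chain}) hold on the original probability
spaces. So (\ref{key}) remains true for $1$-Lipschitz functions $g$ on
$S\times C[0,T]$ with $|g|\le1$, with $X_n$ or $X$ inserted as the first
argument. It is therefore enough to show that
\begin{equation}\label{joint}
 (X_n,R_h(\bar X_n))\Rightarrow(X,R_h(X))
\end{equation}
for arbitrarily small $h$. A process with paths in $S$ has at most countably
many fixed times of discontinuity (\cite{EK}, Chapter 3, Lemma 7.7). Thus, for
all but countably many $h$, $X$ is a.s.\ continuous at every point $jh$. If
$x_n\to x$ in $S$ and $x$ is continuous at these points, then
$x_n(\lfloor njh\rfloor/n)\to x(jh)$ for every $j$ (\cite{EK}, Chapter 3,
Proposition 6.5), and so $R_h(\bar x_n)\to R_h(x)$.

Now (\ref{joint}) follows from the extended continuous mapping theorem
(\cite{kall}, Theorem 4.27). It states that $X_n\Rightarrow X$ implies
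$H_n(X_n)\Rightarrow H(X)$ for measurable maps $H_n,H$ between metric spaces,
provided that $H_n(x_n)\to H(x)$ whenever $x_n\to x$ and $x$ lies in a fixed
measurable set that contains $X$ almost surely.
\end{proof}

Some continuity of $f$ is needed in both theorems.

\begin{ex}
Let $\Xf=\RR$, and let all the processes be constant in time, with
$X_n\equiv1/n$ and $X\equiv0$. Take $L=1$, $F_n(x)=n^{-1}\mathbf 1_{x\ne0}$ and
$\phi^{s,t}=\int_s^t\mathbf 1_{X(r)\ne0}\,dr$, so that
$f^t(x)=t\mathbf 1_{x\ne0}$. Markov approximation and conditions 1 and 2 hold,
but $\psi_n^{s,t}=t-s$ while $\phi^{s,t}=0$.
\end{ex}

\end{document}
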